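\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}
\title{ASCENT OF SPLINTERS ALONG $F$-PURE MAPS VIA CARTIER FIXED POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
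\newtheorem{Def}[Thm]{Definition}

\begin{document}
\begin{abstract}
In prime characteristic, we determine which flat maps essentially of finite type over a splinter preserve the splinter property after every base change: they are the $F$-pure maps whose fibers are splinters.
For ascent alone, only the generic fibers need to be splinters.
We also prove a global version for fibrations, in which the failure of the relative Frobenius to split is absorbed by a boundary divisor on the base.
\end{abstract}
\maketitle

\section{Introduction}

A splinter is a Noetherian ring that splits off from each of its finite extensions.
Datta and Tucker \cite{DTetale} proved that this property ascends along \'etale maps, and Lyu \cite{Lyu} proved that in equal characteristic it ascends along regular maps.
Both theorems concern maps with nonsingular fibers, and behind them lies a broader question: along which flat maps does the splinter property ascend?

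We answer this question for maps essentially of finite type in characteristic $p>0$.
Throughout, all rings and schemes are over $\bF_p$.
Following Hashimoto \cite{Has10}, a ring map $R\to S$ is \emph{$F$-pure} if its relative Frobenius $S\otimes_R R^{1/p}\to S^{1/p}$ is pure.

\begin{Thm}\label{thm:Ascent}
Let $R$ be a Noetherian splinter and let $R\to S$ be flat, essentially of finite type, and $F$-pure.
Then a finite ring map $S\to T$ splits as a map of $S$-modules as soon as it splits on the generic fibers of $R\to S$.

In particular, $S$ is a splinter if and only if the generic fibers of $R\to S$ are splinters.
\end{Thm}

The other fibers need not be splinters, or even normal. There is no Gorenstein, excellence or $F$-finiteness hypothesis.
The closest earlier results are about $F$-regularity: Aberbach treated Gorenstein fibers \cite[Corollary 3.5]{Abe01}, and Hashimoto proved the $F$-pure base change theorem for strong $F$-regularity \cite[Theorem 3.37]{Has10}.
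In that setting the Frobenius of $R$ can be split along any nonzero element, which is what removes denominators. The definition of a splinter provides no such splittings.

The $F$-purity in Theorem \ref{thm:Ascent} is forced on us once we ask for stability under base change.

\begin{Thm}\label{thm:Universal}
Let $R$ be a Noetherian splinter and let $R\to S$ be flat and essentially of finite type. The following are equivalent.

(1) $S\otimes_R R'$ is a splinter for every $R$-algebra $R'$ that is a Noetherian splinter.

(2) $S\otimes_R R^{1/p}$ and all fibers of $R\to S$ are splinters.

(3) $R\to S$ is $F$-pure and all its fibers are splinters.
\end{Thm}

In general, $F$-purity of a map cannot be read off from its fibers; see \cite{Sin99} and \cite[Remark 2.17]{Has10}. It can when the fibers are Gorenstein, so we obtain the following.

\begin{Cor}\label{cor:Gorenstein}
Let $R$ be a Noetherian splinter and let $R\to S$ be flat and essentially of finite type, with Gorenstein and geometrically $F$-pure fibers.
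If the generic fibers are splinters (for instance, regular), then $S$ is a splinter.
\end{Cor}

The next two corollaries apply to bases that are not splinters.
We write $\Spl(R)$ for the set of primes $\fp$ such that $R_\fp$ is a splinter, and $R^+$ for an absolute integral closure of a domain $R$.
The first corollary should be compared with the openness results \cite[Theorem 1.0.1]{DTopen} and \cite[Theorem 2.14]{Lyu}.

\begin{Cor}\label{cor:Locus}
Let $R$ be Noetherian and let $R\to S$ be flat, essentially of finite type, and $F$-pure, with induced map $f$ on spectra.
Let $N$ be the set of points outside $\Spl(S)$ that lie over minimal primes belonging to $\Spl(R)$. Then
\[
\Spl(S)=f^{-1}(\Spl(R))\setminus\overline{N}.
\]
In particular, $\Spl(S)$ is open if $\Spl(R)$ is.
\end{Cor}

\begin{Cor}\label{cor:Plus}
Let $R$ be a Noetherian domain and let $R\to S$ be flat, essentially of finite type, and $F$-pure, with generic fiber a splinter.
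Then $S\otimes_R R^+$ is a splinter.
If $S$ is a domain, then $IS^+\cap S=I(S\otimes_R R^+)\cap S$ for every ideal $I$ of $S$.
\end{Cor}

For schemes the splinter property is a global condition, and a strong one for proper varieties \cite{Bha12,KV}.
Our method works globally, and it allows the relative Frobenius splitting to have poles along a divisor on the base; see Definitions \ref{def:Pair} and \ref{def:Poles}.
The result is a counterpart for splinters of the Frobenius canonical bundle formula of Das and Schwede \cite{DS17} and of Ejiri's $F$-split morphisms \cite{Eji19}.

\begin{Thm}\label{thm:Global}
Let $Y$ be an integral Noetherian scheme with generic point $\eta$, let $D$ be an effective Cartier divisor on $Y$, and let $q>1$ be a power of $p$.
Let $f:X\to Y$ be flat, of finite type, and $F$-split at level $q$ with poles along $D$.
Assume that the pair $(Y,\frac{1}{q-1}D)$ is a splinter.

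Then for every finite morphism $g:Z\to X$, the map $\cO_X\to g_*\cO_Z$ splits if and only if it splits over $X_\eta$.
Moreover, $X$ is a splinter if and only if $X_\eta$ is.
\end{Thm}

Ascent theorems usually put their hypothesis on the closed fiber. Here that would be false.

\begin{Prop}\label{prop:Closed}
Let $k$ be an algebraically closed field of characteristic $p$ and $V=k[[t]]$.
There is a finitely generated graded domain $S$ with $S_0=V$ such that $V\to S$ is flat and $F$-pure and $S/tS$ is strongly $F$-regular, but $S$ is not a splinter.
\end{Prop}

Let us describe the idea of the proofs.
A splitting $\psi$ of $S\to T$ on the generic fiber has denominators from $R$.
A splitting of the relative Frobenius gives a Cartier operator $C$ on the space of such $\psi$, and applying $C$ replaces a denominator by its $p$-th root.
Iterating $C$ makes the denominator small but does not remove it.
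We instead solve the equation $C\psi=\psi$ over the algebraic closure of the fraction field of $R$.
The denominator of a solution is smaller than every root of itself, so a solution is defined over $R^+$. The splinter property of $R$ then brings it down to $R$.

The ingredients have precedents.
An operator of the same shape as $C$ is used in \cite[Lemma 3.2.3]{DTopen} to show that trace ideals are uniformly $F$-compatible.
Its local finiteness is the degree estimate of Anderson and Blickle \cite{And00,Bli13}.
Solving Frobenius-semilinear equations in finite extensions goes back to Lang's theorem and to the equational lemma of Hochster and Huneke \cite{HH92}.
The argument also gives a new proof of \cite[Theorem 1.1]{Lyu} in characteristic $p$, without ultrapowers or openness results (Corollary \ref{cor:Regular}).
It depends on Frobenius, and we make no claim in mixed characteristic.

Section \ref{sec:Prelim} contains preliminaries, Section \ref{sec:Fixed} the fixed point argument, and Section \ref{sec:Proofs} the proofs of the statements above.

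\section{Splinters and $F$-pure maps}\label{sec:Prelim}

\begin{Def}[see {\cite[Definition 2.1]{Lyu}} and \cite{Bha12}]
A ring $R$ is a \emph{splinter} if every finite and finitely presented ring map $R\to T$ that is surjective on spectra splits as a map of $R$-modules.
A Noetherian scheme $X$ is a \emph{splinter} if $\cO_X\to g_*\cO_Z$ splits for every finite surjective $g:Z\to X$.
\end{Def}

\begin{Lem}[{\cite[Lemmas 2.2, 2.3, 2.7 and Corollary 2.6]{Lyu}}]\label{lem:Basic}
Pure subrings and direct limits of splinters are splinters.
A ring is a splinter if and only if all its local rings are.
A Noetherian ring that is a splinter is a finite product of normal domains.
\end{Lem}

\begin{Lem}\label{lem:Generic}
Let $X\to Y$ be a morphism of Noetherian schemes with $Y$ integral, such that the generic fiber $X_\eta$ is dense in $X$.
If $X$ is a splinter, so is $X_\eta$.
\end{Lem}
\begin{proof}
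Let $g:Z\to X_\eta$ be finite and surjective, and let $j:X_\eta\to X$ be the natural map.
Let $\cA$ be the integral closure of $\cO_X$ in $j_*g_*\cO_Z$.
Since $j$ is locally a localization, $j^*\cA=g_*\cO_Z$.
Now $\cA$ is the filtered union of its finite $\cO_X$-subalgebras, so one of them, $\cA'$, already has $j^*\cA'=g_*\cO_Z$.
The image of $\Spec\cA'\to X$ is closed and contains $X_\eta$, so it is $X$.
Thus $\cO_X\to\cA'$ splits, and we restrict a splitting to $X_\eta$.
\end{proof}

\begin{Def}\label{def:Pair}
Let $Y$ be an integral Noetherian scheme, $L$ an algebraic closure of its function field, $D$ an effective Cartier divisor and $m\geq1$ an integer.
Let $\cO_{Y^+}(\frac1mD)$ be the quasi-coherent $\cO_Y$-submodule of the constant sheaf $L$ whose sections over an affine open $\Spec R$, on which $D$ has equation $h$, are $h^{-1/m}R^+$.
This is independent of the choices, because roots of units of $R$ are units of $R^+$.

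We say that the pair $(Y,\frac1mD)$ is a \emph{splinter} if $\cO_Y\to\cM$ splits for every coherent $\cO_Y$-module $\cM$ with $\cO_Y\subseteq\cM\subseteq\cO_{Y^+}(\frac1mD)$.
\end{Def}

If $Y$ is a splinter then so is $(Y,0)$, since a coherent submodule of $\cO_{Y^+}$ generates a finite subalgebra.
For normal excellent $Y$, Definition \ref{def:Pair} is global $+$-regularity in the sense of \cite{BMP}.

We write $S^{1/q}$ for the target of the $q$-th power Frobenius of a ring $S$, and similarly for schemes.
If $R$ is Noetherian and $S$ is essentially of finite type over $R$, then $S\otimes_RR^{1/q}$ is Noetherian, and the relative Frobenius $S\otimes_RR^{1/q}\to S^{1/q}$ is finite and bijective on spectra.
It is therefore pure if and only if it splits.

\begin{Lem}[{\cite[Proposition 2.4, Lemmas 2.5 and 2.15]{Has10}}]\label{lem:Has}
If $R\to S$ is $F$-pure, then $S\otimes_RR^{1/q}\to S^{1/q}$ is pure for every power $q$ of $p$.
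The $F$-purity of a map is stable under base change and can be checked on local rings.
Regular homomorphisms of Noetherian rings are $F$-pure.
A map from a field to a Noetherian ring is $F$-pure if and only if the ring is geometrically $F$-pure over the field.
\end{Lem}

\begin{Def}[cf. \cite{Eji19}]\label{def:Poles}
Let $f:X\to Y$ be a flat morphism of finite type of Noetherian schemes with $Y$ integral, and put $X_q=X\times_YY^{1/q}$.
Let $D$ be an effective Cartier divisor on $Y$, with local equation $h$.
We say that $f$ is \emph{$F$-split at level $q$ with poles along $D$} if there is an $\cO_{X_q}$-linear map
\[
\varphi:\cO_X^{1/q}\longrightarrow h^{-1/q}\cO_{X_q}\qquad\text{with }\varphi(1)=1.
\]
\end{Def}

For affine $X$ and $Y$, with $D=0$ and $q=p$, this is $F$-purity of the ring map.

The next lemma is of a familiar kind (cf. \cite{PSZ18}). We include the proof, since our base ring is an arbitrary Noetherian ring.

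\begin{Lem}\label{lem:Gorenstein}
Let $R$ be Noetherian and let $R\to S$ be flat and essentially of finite type, with Gorenstein and geometrically $F$-pure fibers.
Then $R\to S$ is $F$-pure.
\end{Lem}
\begin{proof}
We may assume that $R\to S$ is a local map of local rings. Let $k$ be the residue field of $R$ and $\bar S=S\otimes_Rk$.
Put $A=S\otimes_RR^{1/p}$ and $B=S^{1/p}$, and let $\fm$ be the maximal ideal of $R^{1/p}$.
Both $A$ and $B$ are local and flat over $R^{1/p}$.

The ring $A_0=A/\fm A=\bar S\otimes_kk^{1/p}$ is Gorenstein, and $B_0=B/\fm B=\bar S^{1/p}$ is a maximal Cohen--Macaulay $A_0$-module. By flatness,
\[
\Ext^1_A(B,A_0)=\Ext^1_{A_0}(B_0,A_0)=0.
\]
The module $\fm A/\fm^nA$ has a finite filtration with quotients $A_0$, so $\Ext^1_A(B,\fm A/\fm^nA)=0$.
By Lemma \ref{lem:Has} the map $A_0\to B_0$ has a splitting. It lifts to an $A$-linear map $B\to A/\fm^nA$, which sends $1$ to a unit.
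Hence $A/\fm^nA\to B/\fm^nB$ splits for every $n$.
For a finite $A$-module $M$, the kernel of $M\to M\otimes_AB$ therefore lies in $\bigcap_n\fm^nM=0$.
So $A\to B$ is pure.
\end{proof}

\section{Fixed points of Cartier operators}\label{sec:Fixed}

In this section $q>1$ is a power of $p$.
We need two lemmas. The first is a form of Lang's theorem.

\begin{Lem}\label{lem:Lang}
Let $L$ be an algebraically closed field and $H$ a finite-dimensional $L$-vector space.
Let $C:H\to H$ be additive with $C(\lambda^qv)=\lambda C(v)$ for all $\lambda\in L$ and $v\in H$.
Then $1-C$ is surjective.
\end{Lem}
\begin{proof}
Choose a basis $e_1,\ldots,e_n$ and write $Ce_j=\sum_im_{ij}e_i$.
The coordinates of $(1-C)(\sum_iw_i^qe_i)$ are
\[
P_i(w)=w_i^q-\sum_jm_{ij}w_j.
\]
By induction on the degree, the monomials with all exponents less than $q$ generate $L[w_1,\ldots,w_n]$ as a module over $L[P_1,\ldots,P_n]$.
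So $(P_i):\bA^n_L\to\bA^n_L$ is finite, hence surjective.
\end{proof}

\begin{Lem}\label{lem:Roots}
Let $R$ be a Noetherian domain, $L$ the fraction field of $R^+$, and $S$ a flat $R$-algebra, so that $S\otimes_RR^+\subseteq S\otimes_RL$.
Let $y\in S\otimes_RL$ and $0\neq c\in R^+$.
If $c^{1/q^n}y\in S\otimes_RR^+$ for all $n\geq0$, then $y\in S\otimes_RR^+$.
\end{Lem}
\begin{proof}
Write $S_B=S\otimes_RB$ for an $R$-algebra $B$.
Choose a finite extension $K'\subseteq L$ of the fraction field of $R$ with $c\in K'$ and $y\in S_{K'}$, and let $R'$ be the integral closure of $R$ in $K'$.
By the Mori--Nagata theorem \cite[(33.10)]{Nag62}, $R'$ is a Krull domain.
Write $y=z/b$ with $z\in S_{R'}$ and $0\neq b\in R'$.

The ring $R'/bR'$ embeds in the finite product $\prod_VV/bV$, where $V$ runs through the localizations of $R'$ at the height one primes containing $b$.
Since $S$ is flat, it is enough to show that $z\in bS_V$ for each of these discrete valuation rings $V$.

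Suppose that $z\notin bS_V$, and let $\pi$ be a uniformizer of $V$.
Then $z=\pi^mz_0$ in $S_V$, where $z_0\notin\pi S_V$ and $\pi^{m+1}$ divides $b$.
Let $W$ be a valuation ring of $L$ with $W\cap K'=V$. It contains $R^+$, so $c^{1/q^n}z\in bS_W$.
As $S_W$ is flat over $W$, we get $c^{1/q^n}z_0\in\pi S_W$ for all $n$.

The image of $z_0$ is part of a basis of the vector space $S_V/\pi S_V$ over $V/\pi V$.
It is therefore part of a basis of the free $W/\pi W$-module
\[
S_W/\pi S_W=(S_V/\pi S_V)\otimes_{V/\pi V}W/\pi W.
\]
It follows that $c^{1/q^n}\in\pi W$, and so $c\in\pi^{q^n}V$, for all $n$. This contradicts $c\neq0$.
\end{proof}

The following proposition is the heart of the paper. It does not assume that $Y$ is a splinter.

\begin{Prop}\label{prop:Key}
Let $Y$ be an integral Noetherian scheme with generic point $\eta$.
Let $f:X\to Y$ be flat, of finite type, and $F$-split at level $q$ with poles along $D$.
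Let $g:Z\to X$ be a finite morphism such that $\cO_X\to g_*\cO_Z$ splits over $X_\eta$.
Then there is an $\cO_X$-linear map
\[
\psi:g_*\cO_Z\longrightarrow f^*\cO_{Y^+}\bigl(\tfrac1{q-1}D\bigr)\qquad\text{with }\psi(1)=1.
\]
\end{Prop}
\begin{proof}
Let $L$ be as in Definition \ref{def:Pair}.
We regard the structure sheaf of $X_L=X\times_Y\Spec L$ as the quasi-coherent sheaf $f^*L$ on $X$. By flatness it contains $f^*\cO_{Y^+}(\frac1{q-1}D)$.

Cover $X$ by finitely many affine opens $\Spec S$, each mapping to an affine open $\Spec R$ of $Y$ on which $D$ has an equation $h$. We call these \emph{charts}.
On a chart we write $T$ for the finite $S$-algebra given by $g_*\cO_Z$, and we put $S_+=S\otimes_RR^+\subseteq S_L=S\otimes_RL$.

\smallskip\noindent\emph{Step 1: the operator.}
Let $\varphi$ be as in Definition \ref{def:Poles}.
The formula
\[
\Phi(s\otimes\lambda)=\varphi(s^{1/q})\,\lambda^{1/q}\qquad(s\in S,\ \lambda\in L)
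\]
defines an additive endomorphism $\Phi$ of the sheaf $\cO_{X_L}$. On each chart it satisfies
\begin{equation}\label{eq:Phi}
\Phi(a^qb)=a\Phi(b)\quad(a,b\in S_L),\qquad\Phi(1)=1,\qquad\Phi(S_+)\subseteq h^{-1/q}S_+.
\end{equation}
Consider the $L$-vector space $H=\Hom_{\cO_X}(g_*\cO_Z,\cO_{X_L})$.
For $\psi\in H$ define
\[
(C\psi)(t)=\Phi(\psi(t^q))
\]
for local sections $t$ of $g_*\cO_Z$.
The map $C\psi$ is additive, and for a local section $s$ of $\cO_X$ we have
\[
(C\psi)(st)=\Phi(s^q\psi(t^q))=s\,(C\psi)(t).
\]
So $C\psi\in H$.
The operator $C$ is additive, $C(\lambda^q\psi)=\lambda\,C\psi$ for $\lambda\in L$, and $(C\psi)(1)=\Phi(\psi(1))$.
By hypothesis there is a $\psi_0\in H$ with $\psi_0(1)=1$.

\smallskip\noindent\emph{Step 2: a finite-dimensional stable subspace.}
On each chart fix generators $x_1,\ldots,x_n$ of the $R$-algebra $S$ and generators $t_1,\ldots,t_r$ of the $S$-module $T$. Write $t_i^q=\sum_js_{ij}t_j$ with $s_{ij}\in S$.
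For a real number $d$, let $S_L^{\leq d}$ be the $L$-span of the monomials in the $x_i$ of degree at most $d$.
Choose an integer $d_0$ such that, on every chart, $S_L^{\leq d_0}$ contains all the elements $s_{ij}$ and $\psi_0(t_i)$, and all $\Phi(x^\rho)$ with $\rho\in\{0,\ldots,q-1\}^n$.

Every monomial has the form $(x^\beta)^qx^\rho$ with $\rho$ as above, and
$\Phi(\lambda(x^\beta)^qx^\rho)=\lambda^{1/q}x^\beta\Phi(x^\rho)$.
Hence $\Phi(S_L^{\leq d})\subseteq S_L^{\leq d/q+d_0}$ for every $d$.

Let $H'\subseteq H$ consist of those $\psi$ with $\psi(t_i)\in S_L^{\leq3d_0}$ for all $i$ on all charts.
This is a finite-dimensional subspace containing $\psi_0$.
For $\psi\in H'$ we have
\[
(C\psi)(t_i)=\Phi\Bigl(\sum_js_{ij}\psi(t_j)\Bigr)\in\Phi\bigl(S_L^{\leq4d_0}\bigr)\subseteq S_L^{\leq3d_0},
\]
because $q\geq2$. Thus $C(H')\subseteq H'$.

\smallskip\noindent\emph{Step 3: a fixed point.}
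The subspace $H''=\{\psi\in H'\mid\psi(1)=0\}$ is stable under $C$. It contains $C\psi_0-\psi_0$, since $\Phi(1)=1$.
By Lemma \ref{lem:Lang} there is a $\kappa\in H''$ with $\kappa-C\kappa=C\psi_0-\psi_0$.
Put $\psi=\psi_0+\kappa$. Then
\[
C\psi=\psi\qquad\text{and}\qquad\psi(1)=1.
\]

\smallskip\noindent\emph{Step 4: the fixed point is integral.}
Fix a chart and choose $u\in R^+$ with $u^{q-1}=h$. We must show that $u\psi(T)\subseteq S_+$.
Since $T$ is a finite $S$-module, there is a nonzero $c\in R^+$ with $u\psi(T)\subseteq c^{-1}S_+$.
For any such $c$ and any $t\in T$, the equation $C\psi=\psi$ and \eqref{eq:Phi} give
\[
u\psi(t)=\Phi\bigl(u^q\psi(t^q)\bigr)=\Phi\bigl(h\cdot u\psi(t^q)\bigr)
\in h^{1/q}c^{-1/q}\,\Phi(S_+)\subseteq c^{-1/q}S_+.
\]
So $c$ may be replaced by $c^{1/q}$.
By induction, $c^{1/q^n}u\psi(t)\in S_+$ for all $n$, and Lemma \ref{lem:Roots} shows that $u\psi(t)\in S_+$.
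\end{proof}

\begin{Cor}\label{cor:Key}
Let $R$ be a Noetherian domain with fraction field $K$, and let $R\to S$ be flat, essentially of finite type, and $F$-pure.
Let $T$ be a finite $S$-algebra such that $S\otimes_RK\to T\otimes_RK$ splits.
Then there is an $S$-linear map $\psi:T\to S\otimes_RR^+$ with $\psi(1)=1$.
\end{Cor}
\begin{proof}
Write $S=W^{-1}S'$ and $T=W^{-1}T'$, where $S'$ is of finite type over $R$, $W\subseteq S'$ is a multiplicative set, and $T'$ is a finite $S'$-algebra.
The flat locus of $R\to S'$ is open, and so is the locus where a map of finite modules over a Noetherian ring splits.
After inverting one element of $W$, we may therefore assume that $R\to S'$ is flat, that its relative Frobenius splits, and that $S'\otimes_RK\to T'\otimes_RK$ splits.
Apply Proposition \ref{prop:Key} with $D=0$ and $q=p$, and localize at $W$.
\end{proof}

\section{Proof of main results}\label{sec:Proofs}

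\begin{proof}[Proof of Theorem \ref{thm:Global}]
Suppose that $\cO_X\to g_*\cO_Z$ splits over $X_\eta$, and let $\psi$ be as in Proposition \ref{prop:Key}.
The sheaf $\cO_{Y^+}(\frac1{q-1}D)$ is the filtered union of its coherent submodules $\cM$ containing $\cO_Y$.
Since $g_*\cO_Z$ is coherent and $f$ is flat, $\psi$ takes values in $f^*\cM$ for one such $\cM$.
By assumption there is a splitting $\rho:\cM\to\cO_Y$, and $f^*\rho\circ\psi$ splits $\cO_X\to g_*\cO_Z$. The converse is clear.

It follows that $X$ is a splinter if $X_\eta$ is. The reverse implication is Lemma \ref{lem:Generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ascent}]
By Lemma \ref{lem:Basic} we may assume that $R$ is a domain.
Let $S\to T$ be finite and split on the generic fiber, and let $\psi$ be as in Corollary \ref{cor:Key}.
Then $\psi(T)\subseteq S\otimes_RR'$ for some finite $R$-subalgebra $R'\subseteq R^+$.
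If $\rho:R'\to R$ is a splitting, then $(1\otimes\rho)\circ\psi$ splits $S\to T$.

So $S$ is a splinter if the generic fiber is one. Conversely, the generic fiber is a localization of $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Gorenstein}]
Combine Lemma \ref{lem:Gorenstein} and Theorem \ref{thm:Ascent}.
\end{proof}

Before the proof of Theorem \ref{thm:Universal}, we recover regular ascent and use it to handle field extensions.

\begin{Cor}[{\cite[Theorem 1.1]{Lyu}} in characteristic $p$]\label{cor:Regular}
Let $R\to S$ be a regular homomorphism of Noetherian rings. If $R$ is a splinter, so is $S$.
\end{Cor}
\begin{proof}
By Popescu's theorem \cite[Tag 07GC]{Stacks} and Lemma \ref{lem:Basic}, we may assume that $R\to S$ is smooth.
It is then $F$-pure. Its generic fibers are regular rings, hence splinters by \cite{Hoc73}. Apply Theorem \ref{thm:Ascent}.
\end{proof}

\begin{Lem}\label{lem:Field}
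Let $K$ be a field and let $K\to B$ be essentially of finite type and $F$-pure.
If $B$ is a splinter, then so is $B\otimes_KK'$ for every field extension $K'/K$.
\end{Lem}
\begin{proof}
For every power $q$ of $p$, the map $B\otimes_KK^{1/q}\to B^{1/q}$ is pure, and $B^{1/q}$ is isomorphic to $B$ as a ring.
By Lemma \ref{lem:Basic}, $B\otimes_KK^{1/q}$ is a splinter, and hence so is $B\otimes_KK_{\mathrm{perf}}$.
Let $K''$ be an algebraic closure of $K'$.
It is separable over $K_{\mathrm{perf}}$, so $B\otimes_KK_{\mathrm{perf}}\to B\otimes_KK''$ is a regular homomorphism of Noetherian rings.
By Corollary \ref{cor:Regular}, $B\otimes_KK''$ is a splinter. So is its pure subring $B\otimes_KK'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Universal}]
The ring $R^{1/p}\cong R$ and the residue fields of $R$ are Noetherian splinters, so (1) implies (2).

Assume (2). The relative Frobenius $S\otimes_RR^{1/p}\to S^{1/p}$ is finite and surjective on spectra, and its source is a splinter. So it splits, which gives (3).

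Assume (3), and let $R'$ be as in (1).
The map $R'\to S\otimes_RR'$ is flat, essentially of finite type, and $F$-pure.
Each of its generic fibers is obtained from a fiber of $R\to S$ by a field extension, so it is a splinter by Lemmas \ref{lem:Has} and \ref{lem:Field}.
By Theorem \ref{thm:Ascent}, $S\otimes_RR'$ is a splinter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Locus}]
Over a minimal prime in $\Spl(R)$, the fiber is a localization of $S$ and is essentially of finite type over a field.
The splinter locus of such a ring is open by \cite[Theorem 1.0.1]{DTopen}.
So $N$ is closed in a finite union of generic fibers, and $\overline N$ is the set of specializations of points of $N$.

Let $\fq\in\Spec S$ lie over $\fp$.
If $S_\fq$ is a splinter, then $R_\fp$ is a splinter by faithful flatness, and no generization of $\fq$ lies in $N$.
Conversely, suppose that $\fp\in\Spl(R)$ and $\fq\notin\overline N$.
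Then all local rings of the generic fiber of $R_\fp\to S_\fq$ are splinters, and Theorem \ref{thm:Ascent} shows that $S_\fq$ is a splinter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Plus}]
A finite and finitely presented $S\otimes_RR^+$-algebra that is surjective on spectra has the form $T\otimes_{R'}R^+$. Here $R'\subseteq R^+$ is a finite $R$-subalgebra, and $S\otimes_RR'\to T$ is finite and surjective on spectra.
The generic fiber of $R'\to S\otimes_RR'$ is a splinter by Lemma \ref{lem:Field}.
Corollary \ref{cor:Key}, applied over $R'$, gives an $S\otimes_RR'$-linear map $T\to S\otimes_RR^+$ that sends $1$ to $1$. Its $R^+$-linear extension is the required splitting.

Now let $S$ be a domain and $s\in IS^+\cap S$. Then $s\in IT$ for a finite $S$-subalgebra $T\subseteq S^+$.
With $\psi$ as in Corollary \ref{cor:Key}, we get $s=\psi(s)\in I(S\otimes_RR^+)$.
The opposite inclusion holds because there is an $S$-algebra map $S\otimes_RR^+\to S^+$.
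\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Closed}]
We degenerate a rational elliptic surface to a globally $F$-regular surface, and then pass to a section ring. Let $K=k((t))$.

\smallskip\noindent\emph{The family.}
In $\bP^2_k$ choose a smooth conic $Q$, a line $\ell$ transversal to $Q$, a point $P\in\ell\setminus Q$, and a second line $\ell'$ through $P$. We use the same letters for curves and their equations.
Choose eight points of $Q\setminus\ell$, no two of which are collinear with $P$.
They are cut out on $Q$ by a quartic form. After adding a multiple of $Q$ we may assume that this form vanishes at $P$, so it equals $G\ell'-G'\ell$ for some cubic forms $G$ and $G'$.

Let $\Sigma\subseteq\bP^2_V$ be defined by the $2\times2$ minors of
\[
\begin{pmatrix}Q&G&G'\\-t&\ell&\ell'\end{pmatrix},
\]
that is, by $Q\ell+tG$, $Q\ell'+tG'$ and $G\ell'-G'\ell$.
Its closed fiber is the reduced scheme consisting of $P$ and the eight points.
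So $\Sigma$ has the expected codimension and is Cohen--Macaulay of pure dimension one. It is thus flat over $V$, and hence a disjoint union of nine sections.
Let $X\to\Spec V$ be the blow-up of $\bP^2_V$ along $\Sigma$. It is smooth and projective, and we write $X_0$ for its closed fiber.

\smallskip\noindent\emph{The family is $F$-split.}
The cubic $Q\ell+tG$ contains $\Sigma$, so it gives a section $\sigma$ of $\omega_{X/V}^{-1}$.
On $X_0$ the divisor of $\sigma$ is the sum $\widetilde Q+\widetilde\ell$ of the strict transforms, and these meet transversally.
Hence $\sigma^{p-1}$ splits the Frobenius of $X_0$, up to a nonzero scalar \cite[Proposition 1.3.11]{BK05}.
By duality for the relative Frobenius, $\sigma^{p-1}$ defines a map $\varphi:\cO_X^{1/p}\to\cO_{X\times_VV^{1/p}}$ that restricts to this one on the closed fiber.
So $\varphi(1)\in V^{1/p}$ is a unit, and after rescaling $\varphi(1)=1$.

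\smallskip\noindent\emph{The closed fiber is globally $F$-regular.}
We have $\widetilde Q^2=-4$, $\widetilde Q\cdot\widetilde\ell=2$ and $\widetilde\ell^2=0$.
So $\widetilde Q+3\widetilde\ell$ has positive square and positive degree on both of its components.
The curve $\widetilde\ell$ is a fiber of the projection $X_0\to\bP^1$ from $P$. A curve disjoint from $\widetilde\ell$ is therefore the exceptional curve over one of the eight points, or the strict transform of a line through $P$ containing at most one of them.
All such curves meet $\widetilde Q$.
By Nakai's criterion $\widetilde Q+3\widetilde\ell$ is ample, so $X_0\setminus(\widetilde Q\cup\widetilde\ell)$ is smooth and affine.
Since $X_0$ is Frobenius split along $\widetilde Q+\widetilde\ell$, it is globally $F$-regular by \cite[Theorem 3.9]{SS10}.

\smallskip\noindent\emph{The total space is not a splinter.}
Over $K$ the third minor lies in the ideal of the other two, so $\Sigma_K$ is the base scheme of a pencil of cubics.
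Thus $X_K$ maps onto $\bP^1_K$, and the generic fiber $\Gamma$ of this map is a plane cubic.
If $X$ were a splinter, then $\Gamma$ would be one, by two applications of Lemma \ref{lem:Generic}.
But $H^1(\Gamma,\cO_\Gamma)\neq0$, and this group is killed by a finite cover \cite[Theorem 1.5]{Bha12}.

\smallskip\noindent\emph{The ring.}
Let $\cL$ be a sufficiently ample invertible sheaf on $X$, and put $S=\bigoplus_{n\geq0}H^0(X,\cL^n)$.
This is a finitely generated graded domain, flat over $S_0=V$.
The ring $S/tS$ is the section ring of $X_0$, which is strongly $F$-regular by \cite[Proposition 5.3]{SS10}.
Twisting $\varphi$ by $\cL^n$ gives maps
\[
H^0(X,\cL^{pn})^{1/p}\to H^0(X,\cL^n)\otimes_VV^{1/p}.
\]
Extended by zero in the other degrees, they split the relative Frobenius of $V\to S$.

Finally, for a finite surjective $g:Z\to X$, the ring $\bigoplus_{n\geq0}H^0(Z,g^*\cL^n)$ is a finite graded extension of $S$.
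If $S$ were a splinter, the degree zero component of a splitting would sheafify to a splitting of $\cO_X\to g_*\cO_Z$, and $X$ would be a splinter.
So $S$ is not a splinter.
\end{proof}

\noindent\emph{Remark}.
For hypersurfaces, the divisor in Theorem \ref{thm:Global} can be taken to be a Hasse invariant.
Let $R$ be a Noetherian domain, and let $G\in R[x_1,\ldots,x_n]$ have degree at most $n$ and coefficients generating the unit ideal. Then $S=R[x_1,\ldots,x_n]/(G)$ is flat over $R$.
Let $h$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $G^{p-1}$, and assume $h\neq0$.

The ring $R[x]^{1/p}$ is free over $R^{1/p}[x]$ on the monomials $x^{\rho/p}$ with $\rho\in\{0,\ldots,p-1\}^n$. Let $\tau$ be the coordinate dual to $(x_1\cdots x_n)^{(p-1)/p}$.
The map $b^{1/p}\mapsto\tau((G^{p-1}b)^{1/p})$ descends to $S$, and by the degree bound it sends $1$ to $h^{1/p}$.
So $\Spec S\to\Spec R$ is $F$-split at level $p$ with poles along $\operatorname{div}h$.
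Hence $S$ is a splinter whenever its generic fiber and the pair $(\Spec R,\frac1{p-1}\operatorname{div}h)$ are splinters.

For example, if $R$ is a splinter and $G=x_1\cdots x_n+(\text{terms of lower degree})$, then $h=1$, and $S$ is a splinter exactly when its generic fiber is.

\begin{thebibliography}{BMP+23}

\bibitem[Abe01]{Abe01}
I. M. Aberbach, \emph{Extension of weakly and strongly $F$-regular rings by flat maps}, J. Algebra 241 (2001), 799--807.

\bibitem[And00]{And00}
G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem[Bha12]{Bha12}
B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012), 1757--1786.

\bibitem[BMP+23]{BMP}
B. Bhatt, L. Ma, Zs. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and J. Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. 138 (2023), 69--227.

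\bibitem[Bli13]{Bli13}
M. Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. 22 (2013), 49--83.

\bibitem[BK05]{BK05}
M. Brion and S. Kumar, Frobenius Splitting Methods in Geometry and Representation Theory. Progress in Mathematics 231, Birkh\"auser (2005).

\bibitem[DS17]{DS17}
O. Das and K. Schwede, \emph{The $F$-different and a canonical bundle formula}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 1173--1205.

\bibitem[DT19]{DTetale}
R. Datta and K. Tucker, \emph{On some permanence properties of (derived) splinters}. (2019).
\url{https://arxiv.org/abs/1909.06891}

\bibitem[DT21]{DTopen}
R. Datta and K. Tucker, \emph{Openness of splinter loci in prime characteristic}. (2021).
\url{https://arxiv.org/abs/2103.10525}

\bibitem[Eji19]{Eji19}
S. Ejiri, \emph{When is the Albanese morphism an algebraic fiber space in positive characteristic?}, Manuscripta Math. 160 (2019), 239--264.

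\bibitem[Has10]{Has10}
M. Hashimoto, \emph{$F$-pure homomorphisms, strong $F$-regularity, and $F$-injectivity}, Comm. Algebra 38 (2010), 4569--4596.

\bibitem[Hoc73]{Hoc73}
M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. 51 (1973), 25--43.

\bibitem[HH92]{HH92}
M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) 135 (1992), 53--89.

\bibitem[KV23]{KV}
J. Krah and C. Vial, \emph{On proper splinters in positive characteristic}. (2023).
\url{https://arxiv.org/abs/2309.02511}

\bibitem[Lyu22]{Lyu}
S. Lyu, \emph{Permanence properties of splinters via ultrapower}. (2022).
\url{https://arxiv.org/abs/2203.09019}

\bibitem[Nag62]{Nag62}
M. Nagata, Local Rings. Interscience (1962).

\bibitem[PSZ18]{PSZ18}
Zs. Patakfalvi, K. Schwede and W. Zhang, \emph{$F$-singularities in families}, Algebr. Geom. 5 (2018), 264--327.

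\bibitem[SS10]{SS10}
K. Schwede and K. E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010), 863--894.

\bibitem[Sin99]{Sin99}
A. K. Singh, \emph{$F$-regularity does not deform}, Amer. J. Math. 121 (1999), 919--929.

\bibitem[Stacks]{Stacks}
The Stacks Project authors, \emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu/}

\end{thebibliography}
\end{document}
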